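\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hz}{\hat z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathcal{S}_{\rho,p}}
\newcommand{\rem}{\operatorname{rem}}

\begin{document}
\title[Sharp $L^p$ compactness criteria]{Necessary and sufficient conditions for $L^p$ compactness of nonlocal spaces of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the energy space of linearized peridynamics is compactly embedded in $L^p$ on a bounded Lipschitz domain. For a radial kernel $\rho$ this happens exactly when $\rho(z)|z|^{-p}$ is not integrable at the origin, which answers a question of Du, Mengesha and Tian. Without radial symmetry we prove a dichotomy. The embedding is compact on all Lipschitz domains if and only if either $\rho(z)|z|^{-p}$ is nonintegrable on every cone, or the rescaled moments of $\rho$, tested on polynomial fields of a fixed degree, diverge. This holds in all dimensions and for all $1\le p<\infty$ if $\rho$ is almost monotone along rays. In the plane it holds for every kernel if $p\le2$. Counterexamples show that it fails for general kernels when $p>2$, and when $d\ge3$ and $p>1$.
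\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Motivation}
In the linearized form of Silling's peridynamics \cite{Si}, a displacement $u$ gives the bond between $x$ and $y$ the strain
\[
\mathscr D(u)(x,y)=\frac{(u(y)-u(x))\cdot(y-x)}{|y-x|^2}.
\]
Let $d\ge2$ and $1\le p<\infty$. By a \emph{kernel} we mean a nonnegative $\rho\in L^1_{loc}(\R^d)$. The associated energy and energy space are
\[
E_\rho(u;V)=\int_V\int_V\rho(y-x)|\mathscr D(u)(x,y)|^p\,dy\,dx,\qquad
\Sp(\Omega)=\{u\in L^p(\Omega;\R^d):E_\rho(u;\Omega)<\infty\}.
\]
The energy depends only on the even part of $\rho$, so we assume that kernels are even. Compactness of the embedding $\Sp(\Omega)\subset L^p$ underlies Poincar\'e--Korn inequalities and the convergence of minimizers.

Du, Mengesha and Tian \cite[Theorem 1.3]{DMT} proved compactness on bounded Lipschitz domains when $\rho$ is radial and positive near $0$, $r^{-p}\rho(r)$ is nonincreasing, and
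\begin{equation}\tag{G}\label{G}
\lim_{r\to0}r^{-p}\int_{B_r}\rho(z)\,dz=\infty .
\end{equation}
They asked whether \eqref{G} is necessary, singled out $\rho(z)=|z|^{p-d}$ as an undecided case, and raised the problem of finding minimal conditions on the kernel. For merely nonintegrable radial kernels, and for kernels supported in cones, they obtained compactness in $L^p_{loc}$. Their theorem, with \eqref{G}, is the compactness result used in Scott's recent justification of linearized peridynamics \cite{Sc}. The Korn inequalities of \cite{Sc,HM} also concern radial, or essentially radial, monotone kernels.

For scalar functions the subject goes back to \cite{BBM,Po}. Jarohs and Weth \cite{JW} obtained local compactness from nonintegrability alone. Compactness up to the boundary is known under growth conditions \cite{CP,Fo}, for the logarithmic kernel \cite{TW,GM}, and under monotonicity and doubling assumptions \cite[Corollary 5.2]{BB}. We know of no earlier characterization for nonradial kernels.

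\subsection{Main results}
\subsubsection{$L^p$ compactness}
We begin with the question asked in \cite{DMT}.

\begin{theorem}\label{radial}
Let $\rho$ be radial and let $\Omega$ be a bounded Lipschitz domain. Then $\Sp(\Omega)$ is compactly embedded in $L^p(\Omega;\R^d)$ if and only if $\int_{B_1}\rho(z)|z|^{-p}dz=\infty$.
\end{theorem}

For nonradial kernels, mass can concentrate at a corner of the domain. Our main goal is to characterize the property
\begin{equation}\tag{CE}\label{CE}
\Sp(\Omega)\subset L^p(\Omega;\R^d)\text{ compactly, for every bounded Lipschitz domain }\Omega .
\end{equation}
Two different conditions lead to it. The first is
\begin{equation}\tag{C}\label{C}
\int_{\Gamma\cap B_1}\rho(z)|z|^{-p}dz=\infty\quad\text{for every nonempty open cone $\Gamma$ with vertex $0$.}
\end{equation}
For the second, write $\hz=z/|z|$ and $\eps(u)=\frac12(\nabla u+\nabla u^T)$. For a symmetric matrix $A$ set
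\[
[A]_r^p=\int_{B_r}\rho(z)|A\hz\cdot\hz|^p\,dz .
\]
Let $\mathcal H_m$ be the space of homogeneous polynomial vector fields of degree $m$, with the norm $|P|=\max_{|\alpha|=m,\,l}|\partial^\alpha P_l|$. Define
\[
\lambda_m(r)=r^{-p}\min_{P\in\mathcal H_m,\ |P|=1}\ \sum_{|\beta|=m-1}[\partial^\beta\eps(P)]_r^p .
\]
The second condition is
\begin{equation}\tag{P}\label{P}
\lim_{r\to0}\lambda_m(r)=\infty\quad\text{for some }m\ge2 .
\end{equation}
Testing with $P=a(w\cdot x)^m$ shows that \eqref{P} implies
\begin{equation}\tag{R}\label{R}
\lim_{r\to0}\ r^{-p}\min_{|a|=|w|=1}\int_{B_r}\rho(z)|a\cdot\hz|^p|w\cdot\hz|^p\,dz=\infty .
\end{equation}
Since $\partial_i\partial_ju_l=\partial_i\eps_{jl}+\partial_j\eps_{il}-\partial_l\eps_{ij}$, condition \eqref{P} holds with $m=2$ whenever
\begin{equation}\label{strong}
\lim_{r\to0}\ r^{-1}\min_{|A|=1}[A]_r=\infty .
\end{equation}
In the plane, a quadratic form is either a product of two linear forms or is definite, and then its modulus dominates a square of comparable size. Hence \eqref{P}, \eqref{R} and \eqref{strong} are equivalent for $d=2$.

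We call $\rho$ \emph{almost monotone along rays} if there is $c_0$ such that
\begin{equation}\tag{Q}\label{Q}
\rho(z)\le c_0\,\rho(\tau z)\qquad\text{for }0<|z|<1,\quad \tfrac12\le\tau\le1 .
\end{equation}
This is weaker than the monotonicity assumed in \cite{DMT}, and it does not restrict the dependence on the direction.

\begin{theorem}[Characterization of $L^p$ compactness]\label{main}
Suppose that $\rho$ satisfies \eqref{Q}, or that $d=2$, $p\le2$ and $\rho$ is arbitrary. Then \eqref{CE} holds if and only if \eqref{C} or \eqref{P} holds.

The degree in \eqref{P} may be taken to be a number $m_d$ depending only on $d$, with $m_2=2$. If both conditions fail, compactness fails on a truncated circular cone.
\end{theorem}

Several implications need no assumption on the kernel.

\begin{theorem}\label{general}
For every kernel and every $d\ge2$:
\begin{enumerate}
\item[(a)] \eqref{C} implies \eqref{CE};
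\item[(b)] if $p\le2$, then \eqref{P} implies \eqref{CE};
\item[(c)] \eqref{CE} implies \eqref{C} or \eqref{R}.
\end{enumerate}
\end{theorem}

Condition \eqref{G} is superfluous for radial kernels, but it is the exact condition for kernels supported in a cone.

\begin{corollary}
Let $\rho(z)=\tilde\rho(|z|)\omega(\hz)$, where $\omega\in L^1(\mathbb S^{d-1})$ is nonzero and vanishes on some nonempty open set. If $p\le2$ or \eqref{Q} holds, then \eqref{CE} is equivalent to \eqref{G}.
\end{corollary}

Indeed, \eqref{C} fails for such kernels. Also $[A]_r^p$ is comparable to $|A|^p\int_{B_r}\rho$, because a nonzero quadratic form vanishes only on a null set. So \eqref{G}, \eqref{P} and \eqref{R} coincide.

One would like Theorem \ref{main} to hold for all kernels, all $d$ and all $p$. This is false in both directions.

\begin{theorem}\label{counter}
\begin{enumerate}
\item[(i)] For $d\ge2$ and $p>2$ there is a kernel satisfying \eqref{strong}, hence \eqref{P}, for which \eqref{CE} fails.
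\item[(ii)] For $d\ge3$ and $p>1$ there is a kernel satisfying \eqref{CE} but neither \eqref{C} nor \eqref{P}.
\end{enumerate}
\end{theorem}

\subsubsection{A sequence of kernels}
The next result applies to the approximating kernels of \cite[Theorem 1.2]{DMT}, without monotonicity and without \eqref{G}.

\begin{theorem}\label{seq}
Let $\rho$ satisfy \eqref{C}, and let $\rho_n$ be kernels with $\liminf\rho_n\ge\rho$ a.e. Let $\Omega$ be a bounded Lipschitz domain. If $\|u_n\|_{L^p(\Omega)}+E_{\rho_n}(u_n;\Omega)$ is bounded, then $\{u_n\}$ is precompact in $L^p(\Omega;\R^d)$ and its limit points lie in $\Sp(\Omega)$.
\end{theorem}

Section \ref{s2} treats condition \eqref{C}. Section \ref{s3} proves that \eqref{P} is sufficient, and Section \ref{s4} proves necessity. The counterexamples are in Section \ref{s5}, and Section \ref{s6} records what remains open. We write $\Delta_hf=f(\cdot+h)-f$, $x=(x',x_d)$ and $E=E_\rho$. A number is \emph{dyadic} if it is an integer power of $2$.

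\section{Compactness by averaging}\label{s2}
We use the weighted averages of Jarohs and Weth \cite{JW}, which also appear in \cite[Appendix A]{DMT} and \cite{GM}. Averaging over a cone lets the argument reach the boundary.

\begin{lemma}\label{avg}
Let $\Omega$ be bounded and open. Let $U\subset\Omega$ and $G\subset B_1$ be measurable with $U+G\subset\Omega$, and suppose that
\begin{equation}\label{dir}
\int_G\rho(z)|z|^{-p}|a\cdot\hz|^p\,dz=\infty\qquad\text{for all }a\ne0 .
\end{equation}
If $\liminf\rho_n\ge\rho$ a.e. and $\|u_n\|_{L^p(\Omega)}+E_{\rho_n}(u_n;\Omega)$ is bounded, then $\{u_n\}$ is precompact in $L^p(U;\R^d)$.
\end{lemma}
\begin{proof}
Put $k_N=\chi_G\min\{N,|z|^{-p}\inf_{n\ge N}\rho_n\}$. The continuous functions $a\mapsto\int k_N|a\cdot\hz|^p$ increase to $\infty$ at each point of the unit sphere. Hence their minima $\omega_N$ tend to $\infty$.

By the Hahn--Banach theorem there are $\psi_i\in L^{p'}(k_Ndz)$, of norm at most $\omega_N^{-1/p}$, such that $a_i=\int\psi_ik_N\,a\cdot\hz\,dz$ for all $a\in\R^d$. For $x\in U$ this gives
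\[
u_i(x)=\int\psi_ik_N\,\hz\cdot u(x+z)\,dz-\int\psi_ik_N\,\hz\cdot\Delta_zu(x)\,dz .
\]
The first term is a convolution with an $L^1$ function, so it defines a compact operator from $L^p(\Omega)$ to $L^p(U)$. For $u=u_n$ and $n\ge N$, H\"older's inequality bounds the $L^p(U)$ norm of the second term by $(E_{\rho_n}(u_n;\Omega)/\omega_N)^{1/p}$. Therefore $\{u_n\}$ is totally bounded in $L^p(U)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{radial}, \ref{general}(a) and \ref{seq}]
A bounded Lipschitz domain is a finite union of sets $U_i$ with $U_i+(\Gamma_i\cap B_r)\subset\Omega$, for suitable open cones $\Gamma_i$ and $r\in(0,1)$. Given $a\neq0$, each $\Gamma_i$ contains an open cone on which $|a\cdot\hz|$ is bounded below. So \eqref{C} implies \eqref{dir} for $G=\Gamma_i\cap B_r$. Lemma \ref{avg} and Fatou's lemma give Theorem \ref{seq}. Taking $\rho_n=\rho$ gives Theorem \ref{general}(a).

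A radial kernel with $\int_{B_1}\rho|z|^{-p}=\infty$ satisfies \eqref{C}. If this integral is finite, then $E(u;\Omega)\le C\|u\|_{L^p}^p$, and the embedding is not compact.
\end{proof}

\section{Global compactness under the polynomial condition}\label{s3}
As in \cite{Po,DMT}, we combine interior compactness with an estimate near the boundary. The estimate comes from a bound for differences of order $m$. The link between polynomial fields and representation formulas goes back to Smith \cite{Sm}. Here the constants must not depend on how degenerate the angular distribution of $\rho$ is.

\subsection{A few technical lemmas}
The first lemma will divide the energy among the scales, so that no interaction is used too often.

\begin{lemma}\label{chain}
Let $D_0\subset\dots\subset D_J$ be origin-symmetric convex bodies in a space of dimension $n$. There are origin-symmetric compact convex sets $Z_0,\dots,Z_J$ such that
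\[
D_j\subset Z_0+\dots+Z_j\subset C_nD_j\qquad(0\le j\le J),
\]
where $C_n$ depends only on $n$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Fix a nonzero linear form $\ell$. Let $Z_j'$ be the sets given by the induction hypothesis for $D_j\cap\ker\ell$, and put $W_j=Z_0'+\dots+Z_j'$.

Let $R_j$ be the largest dyadic number not exceeding $\max_{D_j}\ell$. Choose $q_j$ with $\ell(q_j)=1$ and $R_jq_j\in D_j$, taking $q_{j+1}=q_j$ whenever $R_{j+1}=R_j$. Then $q_{j+1}-q_j\in(2/R_j)W_{j+1}$. Starting from $q_J'=q_J$, we construct $q_j'$ with
\[
q_j'-q_j\in(4/R_j)W_j,\qquad q_{j+1}'-q_j'\in(4/R_j)Z_{j+1}' .
\]
Such a $q_j'$ exists provided $q_{j+1}'-q_j\in(4/R_j)W_{j+1}$. This is clear if $R_{j+1}=R_j$. Otherwise it follows from $4/R_{j+1}+2/R_j\le4/R_j$.

Put $s_j=(R_j-R_{j-1})q_j'$, with $R_{-1}=0$. For $|\tau_i|\le1$ let $T_i=\sum_{k\le i}\tau_k(R_k-R_{k-1})$, so that $|T_i|\le R_i$. Summation by parts gives
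\begin{equation}\label{abel}
\sum_{i\le j}\tau_is_i=T_jq_j'-\sum_{i<j}T_i(q_{i+1}'-q_i')\in T_jq_j+8W_j .
\end{equation}
Define $Z_j=19Z_j'+[-2s_j,2s_j]$. By \eqref{abel}, $Z_0+\dots+Z_j\subset2D_j+35W_j\subset C_nD_j$.

Conversely, each point of $D_j$ has the form $\tau R_jq_j+y$ with $|\tau|\le2$ and $y\in3W_j$. By \eqref{abel} with all $\tau_i=1$, it lies in $\tau\sum_{i\le j}s_i+19W_j\subset Z_0+\dots+Z_j$.
\end{proof}

Fix $m\ge2$. A \emph{bump of order $j$} is a smooth function $\kappa$, supported in $B_{C2^{-j}}$, with $\|\partial^\gamma\kappa\|_{L^1}\le C_\gamma2^{j|\gamma|}$ for all $\gamma$. All constants in this definition, and the number $n_1$ below, depend only on $d$ and $m$.

\begin{lemma}\label{bump}
\begin{enumerate}
\item[(a)] For $j\ge0$, let $\sigma_j$ be a probability measure supported in $B_{n_12^{-j}}$. There are functions $\phi_j$, with $\phi_j*f\to f$ for all $f\in L^p$, such that
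\[
\phi_0=\chi*\sigma_0,\qquad \phi_{j+1}-\phi_j=2^{-jm}\sum_{|\alpha|=m}\partial^\alpha\chi_{j,\alpha}*\sigma_j .
\]
Here $\chi$ and $\chi_{j,\alpha}$ are bumps of orders $0$ and $j$.
\item[(b)] Let $\kappa_j$ be bumps of order $j$ with integral zero. For finite sums,
\[
\Big\|\sum\kappa_j*g_j\Big\|_p^p\le C\sum\|g_j\|_p^p\quad(1\le p\le2),\qquad
\Big\|\sum\kappa_j*g\Big\|_p\le C\|g\|_p\quad(1<p<\infty).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\psi_j=2^{jd}\psi(2^j\cdot)$ be standard mollifiers, and let $\sigma_{-1}=\delta$ be the Dirac mass. Put
\[
\nu_j=\psi_j*\sigma_j*\sigma_{j-1},\qquad\phi_j=\delta-(\delta-\nu_j)^{*m}.
\]
The convergence and the form of $\phi_0$ are immediate. Moreover,
\begin{align*}
\phi_{j+1}-\phi_j&=(\nu_{j+1}-\nu_j)*\sum_{a+b=m-1}(\delta-\nu_j)^{*a}*(\delta-\nu_{j+1})^{*b},\\
\nu_{j+1}-\nu_j&=\sigma_j*\big[\psi_{j+1}*(\sigma_{j+1}-\delta)-\psi_j*(\sigma_{j-1}-\delta)+\psi_{j+1}-\psi_j\big].
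\end{align*}
If $\nu$ is a probability measure on $B_r$, then $\delta-\nu$ is the divergence of the vector measure $F\mapsto\int\int_0^1y\cdot F(\tau y)\,d\tau\,d\nu(y)$. This measure lives in $B_r$ and has mass at most $r$. Also, $\psi_1-\psi_0$ is the divergence of a $C_c^\infty$ field. So the square bracket is $2^{-j}$ times the divergence of a bump of order $j$. Each of the other $m-1$ factors supplies one more derivative and a factor $2^{-j}$.

(b) We have $|\hat\kappa_j(\xi)|\le C\min\{2^{-j}|\xi|,2^j/|\xi|\}$, so $\sum|\hat\kappa_j|^2\le C$. This gives the first inequality for $p=2$. It is trivial for $p=1$, and the Riesz--Thorin theorem gives the rest. Further, $|\partial^\gamma\hat\kappa_j(\xi)|\le C2^{-j|\gamma|}(1+2^{-j}|\xi|)^{-|\gamma|-1}$. Hence $|\partial^\gamma\sum\hat\kappa_j(\xi)|\le C|\xi|^{-|\gamma|}$, and Mihlin's theorem gives the second inequality.
\end{proof}

\subsection{An estimate for higher differences}
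\begin{proposition}\label{trans}
There is $K=K(d,m)\ge1$ with the following property. Let $U$ be bounded and measurable, $|h|\le t\le1$, $V=U+B_{Kt}$ and $u\in L^p(V;\R^d)$. Then
\[
\Lambda\,\|\Delta_h^mu\|_{L^p(U)}^p\le C\,E(u;V)
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $p\le2$ and $\Lambda=\inf_{0<r\le t}\lambda_m(r)$;
\item[(ii)] $p>1$, and $\Lambda$ is the number $\lambda_m(t)$ of a kernel $\rho'$ satisfying $\rho'(z)\le c_0\rho(\tau z)$ for $0<|z|<t$ and $\frac12\le\tau\le1$.
\end{enumerate}
The constant $C$ depends only on $d,m,p$ and, in case (ii), on $c_0$.
\end{proposition}
\begin{proof}
We may assume that $\Lambda>0$ and $E(u;V)<\infty$. Replacing $u$ by $u(t\,\cdot)$ and $\rho$ by $\Lambda^{-1}t^{d-p}\rho(t\,\cdot)$, and likewise $\rho'$, we reduce to $t=\Lambda=1$. Extend $u$ by zero. For $\eta>0$ and $0<|z|<1$ set
\[
b(z)=\eta+|z|^{-1}\|\Delta_z(u\cdot\hz)\|_{L^p(U+B_{K-1})},\qquad \mathcal E=\int_{B_1}\rho\,b^p .
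\]
Then $\limsup_{\eta\to0}\mathcal E\le E(u;V)$, so it suffices to bound $\|\Delta_h^mu\|_{L^p(U)}^p$ by $C\mathcal E$. For $|\beta|=m-1$, consider the linear forms $\ell_{z,\beta}(P)=\partial^\beta\partial_{\hz}(P\cdot\hz)=\partial^\beta\eps(P)\hz\cdot\hz$ on $\mathcal H_m$.

\emph{Case (i).} Define
\[
D_j=\{P\in\mathcal H_m:|\ell_{z,\beta}(P)|\le b(z)\text{ for all $\beta$ and }0<|z|<2^{-j}\},\qquad R_j=\max_{D_j}|P| .
\]
These sets increase with $j$. They have interior since $b\ge\eta$, and they are bounded since $\lambda_m(2^{-j})\ge1$. We claim that
\begin{equation}\label{sumR}
\sum_{j\ge0}(2^{-j}R_j)^p\le C\mathcal E .
\end{equation}
Apply Lemma \ref{chain} to $D_0,\dots,D_J$, and let $P_i\in Z_i$ have maximal norm. For $j\le J$, every sum $\sum_{i\le j}\pm P_i$ lies in $CD_j$. Hence $\sum_{i\le j}|\ell_{z,\beta}(P_i)|\le Cb(z)$ when $|z|<2^{-j}$. It follows that
\[
\sum_{i\le J}(2^{-i}|P_i|)^p\le\sum_{i\le J}\sum_\beta\int_{B_{2^{-i}}}\rho(z)|\ell_{z,\beta}(P_i)|^p\,dz\le C\mathcal E .
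\]
Since $R_j\le\sum_{i\le j}|P_i|$, Young's inequality for sequences gives \eqref{sumR}.

Let $|\alpha|=m$. The form $P\mapsto\partial^\alpha P_l/R_j$ belongs to the polar of $D_j$, which is the closed convex hull of the forms $\pm\ell_{z,\beta}/b(z)$ with $0<|z|<2^{-j}$. Their convex hull has $0$ as an interior point, so its double contains its closure. By Carath\'eodory's theorem,
\begin{equation}\label{rep}
\partial^\alpha u_l=\sum_ic_i\,\partial^{\beta_i}\partial_{\hz_i}(u\cdot\hz_i),\qquad |z_i|<2^{-j},\qquad\sum_i|c_i|\,b(z_i)\le2R_j,
\end{equation}
with at most $\dim\mathcal H_m+1$ terms. This identity is first obtained for $u\in\mathcal H_m$. Both sides are homogeneous operators of order $m$ with constant coefficients, so it holds for all distributions.

Let $\sigma^z$ be the probability measure with $\sigma^z*f=\int_0^1f(\cdot+\tau z)d\tau$. Then $\partial_{\hz}\sigma^z*f=\Delta_zf/|z|$. Let $\sigma_j$ be the convolution of all the $\sigma^{z_i}$ that occur in \eqref{rep} for the various $\alpha$ and $l$. There are at most $n_1(d,m)$ of them. For $K$ large, \eqref{rep} gives
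\[
\partial^\alpha(\sigma_j*u)=\sum_{|\beta|=m-1}\partial^\beta g_{j,\alpha,\beta},\qquad\|g_{j,\alpha,\beta}\|_{L^p(U+B_{K/2})}\le CR_j .
\]
With $\phi_j$ from Lemma \ref{bump}(a), we obtain
\[
u-\phi_0*u=\sum_{\alpha,\beta}\sum_{j\ge0}\big(2^{-j(m-1)}\partial^\beta\chi_{j,\alpha}\big)*\big(2^{-j}g_{j,\alpha,\beta}\big),\qquad
\partial^\alpha(\phi_0*u)=\sum_\beta\partial^\beta\chi*g_{0,\alpha,\beta}.
\]
The kernels in the first formula are bumps of order $j$ with integral zero. If $K$ is large, the values of these sums on $U'=U+B_{m+1}$ involve only the values of the $g$'s on $U+B_{K/2}$. So Lemma \ref{bump}(b) and \eqref{sumR} yield
\begin{equation}\label{split}
\|u-\phi_0*u\|_{L^p(U')}^p+\|\nabla^m(\phi_0*u)\|_{L^p(U')}^p\le C\mathcal E .
\end{equation}
The left side of \eqref{split} controls $\|\Delta_h^mu\|^p_{L^p(U)}$.

\emph{Case (ii).} Put $\tilde b(z)=b(z)+b(z/2)+2\int_{1/2}^1b(\tau z)d\tau$. The hypothesis and a change of variables give $\int_{B_1}\rho'\tilde b^p\le C\mathcal E$. Define $D_0$ and $R_0$ with $\tilde b$ in place of $b$. Then $R_0^p\le C\mathcal E$, and \eqref{rep} holds with $j=0$ and $\tilde b$. For $f=u\cdot\hz$ we have $\partial_{\hz}f=\partial_{\hz}g+g'$, where
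\[
g=-2\int_{1/2}^1\Delta_{\tau z}f\,d\tau,\qquad g'=\frac2{|z|}(\Delta_zf-\Delta_{z/2}f).
\]
Both have norm at most $2\tilde b(z)$ in $L^p(U+B_{K-1})$. Thus $\partial^\alpha u=\sum_{m-1\le|\beta|\le m}\partial^\beta g_{\alpha,\beta}$, where the $g_{\alpha,\beta}$ have norm at most $CR_0$ in that space. Lemma \ref{bump}(a) with $\sigma_j=\delta$ gives
\[
u-\phi_0*u=\sum_{\alpha,\beta}\sum_{j\ge0}\big(2^{-jm}\partial^\beta\chi_{j,\alpha}\big)*g_{\alpha,\beta}.
\]
The second inequality in Lemma \ref{bump}(b) now gives \eqref{split}.
\end{proof}

\subsection{Near boundary estimate}
Suppose that $\Omega$ is given near a boundary point by $x_d>\zeta(x')$, where $\zeta$ has Lipschitz constant $L$. For small concentric balls $Q\Subset Q'$ in $\R^{d-1}$, put
\[
S(a,b)=\{x:x'\in Q,\ a<x_d-\zeta(x')\le b\},
\]
and define $S'(a,b)$ in the same way with $Q'$. We arrange that $S'(0,b)\subset\Omega$ for small $b$. Let $c_1=1/(2K(1+L))$.

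\begin{lemma}\label{layer}
For each integer $N\ge1$ there are $t_N,C_N>0$ with the following property. Let $\mathcal T$ be a set of dyadic numbers in $(0,t_N)$. Suppose that
\[
\Lambda\|\Delta_h^mu\|_{L^p(U)}^p\le E(u;U+B_{Kc_1t})
\]
whenever $t\in\mathcal T$, $|h|\le c_1t$ and $U+B_{Kc_1t}\subset\Omega$. Then, with $C=C(m,p)$,
\[
\sum_{t\in\mathcal T}\int_{S(t,2t)}|u|^p\le\frac{C_N}\Lambda E(u;\Omega)+\frac CN\int_\Omega|u|^p .
\]
\end{lemma}
\begin{proof}
Let $t\in\mathcal T$ and $Nt\le s\le2Nt$. Put $\nu=\lceil2N/c_1\rceil$ and $h=se_d/\nu$, so that $|h|\le c_1t$. The function $\Delta_{se_d}^mu$ is a sum of $\nu^m$ translates of $\Delta_h^mu$, by upward shifts of length at most $2mNt$. The hypothesis with $U=S(t,4mNt)$ therefore gives
\[
\|\Delta_{se_d}^mu\|_{L^p(S(t,2t))}^p\le\nu^{mp}\Lambda^{-1}E\big(u;S'(t/2,5mNt)\big).
\]
Now write
\[
u=(-1)^m\Delta_{se_d}^mu-\sum_{k=1}^m(-1)^k\binom mku(\cdot+kse_d)
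\]
and average over $s$. A given point lies in $S(t+ks,2t+ks)$ only for $s$ in an interval of length at most $t$. Hence
\[
\int_{S(t,2t)}|u|^p\le\frac{C_N}\Lambda E\big(u;S'(t/2,5mNt)\big)+\frac CN\int_{S(Nt,4mNt)}|u|^p .
\]
Sum over $t$. The overlap of the sets $S'(t/2,5mNt)$ is bounded in terms of $m$ and $N$. That of the sets $S(Nt,4mNt)$ is bounded in terms of $m$ alone.
\end{proof}

\subsection{Proof of Theorem \ref{general}(b) and of sufficiency in Theorem \ref{main}}
Condition \eqref{C} was treated in Section \ref{s2}. So assume \eqref{P}, and assume either $p\le2$ or \eqref{Q}. Condition \eqref{R} implies \eqref{dir} for every ball $G=B_r$. By Lemma \ref{avg}, a bounded subset of $\Sp(\Omega)$ is precompact in $L^p_{loc}(\Omega)$.

Apply Proposition \ref{trans}, with $\rho'=\rho$ if $p>2$. It shows that Lemma \ref{layer} applies to all dyadic $t\le t_0$, with $\Lambda=C^{-1}\inf_{r\le t_0}\lambda_m(r)$. Choosing first $N$ large and then $t_0$ small makes $\int_{S(0,t_0)}|u|^p$ uniformly small on the bounded set. Finitely many charts cover $\partial\Omega$, so the set is precompact in $L^p(\Omega)$.\qed

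\section{Necessity}\label{s4}
When \eqref{C} fails, we construct fields that concentrate at the vertex of a thin cone. For $0<\vartheta\le\frac18$ let
\[
\Gamma=\{|x'|<\vartheta x_d\},\qquad\Omega_\vartheta=\Gamma\cap\{x_d<\tfrac12\}.
\]
We shall use the fact that
\begin{equation}\label{geom}
x,\,x+z\in\Gamma\quad\text{and}\quad|z'|\ge4\vartheta|z_d|\qquad\Longrightarrow\qquad|z|\le\min\{x_d,x_d+z_d\}.
\end{equation}
Indeed, if $\mu$ denotes the minimum, then $|z'|\le\vartheta(2\mu+|z_d|)\le2\vartheta\mu+|z'|/4$. Hence $|z|\le(1+\frac1{4\vartheta})|z'|\le\frac3{8\vartheta}|z'|\le\mu$.

\begin{lemma}\label{test}
Suppose that $\rho|z|^{-p}$ is integrable over $B_1\cap\{|z'|<4\vartheta|z_d|\}$. If $U$ is smooth and $u(x)=r^{-d/p}U(x/r)$, then
\[
E(u;\Omega_\vartheta)\le C\int_\Gamma|U|^p+\int_{\Gamma\cap\{rX_d<1/2\}}r^{-p}[\eps(U)(X)]_{rX_d}^p\,dX .
\]
\end{lemma}
\begin{proof}
Pairs $(x,x+z)$ with $|z'|<4\vartheta|z_d|$ contribute at most the first term. For the other pairs, use
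\[
|\mathscr D(u)(x,x+z)|^p\le\int_0^1|\eps(u)(x+\tau z)\hz\cdot\hz|^pd\tau .
\]
By convexity and \eqref{geom}, the point $y=x+\tau z$ lies in $\Omega_\vartheta$ and satisfies $|z|\le y_d$. So these pairs contribute at most $\int_{\Omega_\vartheta}[\eps(u)(y)]_{y_d}^pdy$.
\end{proof}

\subsection{Proof of Theorem \ref{general}(c)}
Suppose that \eqref{C} fails on a cone $\Gamma_0$ and that \eqref{R} fails. Then there are $r_k\to0$ and unit vectors $a_k$ and $w_k\to w$ such that $r_k^{-p}\int_{B_{r_k}}\rho|a_k\cdot\hz|^p|w_k\cdot\hz|^p$ is bounded.

After a rotation and a change of the sign of $w_k$, we may assume that $e_d\in\Gamma_0$ and $w\cdot e_d>0$. For small $\vartheta$, Lemma \ref{test} applies, and $w_k\cdot X\ge cX_d$ on $\Gamma$ for large $k$, with $c>0$. Let $\psi$ be smooth, equal to $1$ on $(-\infty,c/2]$ and to $0$ on $[c,\infty)$. Put $U_k(X)=a_k\psi(w_k\cdot X)$. On $\Gamma$ this field vanishes for $X_d\ge1$.

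By Lemma \ref{test}, the fields $u_k=r_k^{-d/p}U_k(\cdot/r_k)$ are bounded in $\Sp(\Omega_\vartheta)$. They tend to zero pointwise, while their $L^p$ norms are bounded below. So the embedding is not compact.\qed

Since \eqref{R} implies \eqref{P} with $m=2$ in the plane, this also proves necessity in Theorem \ref{main} for $d=2$.

\subsection{From polynomial fields to decaying fields}
In higher dimensions we must turn polynomials of bounded energy into fields that decay on a cone. The difficulty is that the seminorms $r^{-1}[\,\cdot\,]_r$ have no uniform upper bound. We use standard facts about Gr\"obner bases from \cite[Chapter 15]{Ei}, together with division in a weighted norm in the manner of Hironaka.

\begin{proposition}\label{alg}
There is an integer $m=m_d\ge2$ with the following property. Let $N_k\ge|\cdot|$ be norms on symmetric matrices. Let $P_k\in\mathcal H_m$ satisfy $|P_k|=1$ and $N_k(\partial^\beta\eps(P_k))\le C$ for $|\beta|=m-1$. Let $\Gamma_0$ be a nonempty open cone.

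Then, along a subsequence and in suitable orthonormal coordinates with $e_d\in\Gamma_0$, there are fields $U_k$ that converge locally uniformly to a nonzero entire field and satisfy
\[
|U_k(x)|+N_k(\eps(U_k)(x))\le C_0\,e^{-x_d+C_0|x'|},
\]
with $C_0$ independent of $k$.
\end{proposition}
\begin{proof}
\emph{Step 1: a limit module.} Let $n=d(d+1)/2$. By Auerbach's lemma there are linear forms $q_{k,1},\dots,q_{k,n}$ with
\[
\max_i|q_{k,i}(A)|\le N_k(A)\le n\max_i|q_{k,i}(A)| .
\]
Let $\mathcal R=\R[\xi_1,\dots,\xi_d]$. Setting $\xi=\partial$, identify $\mathcal R^d$ with the constant coefficient operators from vector fields to scalars. Let $F=\mathcal R^n$ have basis $f_1,\dots,f_n$ in degree $0$. Define $\pi_k:F\to\mathcal R^d$ by $\pi_kf_i=q_{k,i}\circ\eps$.

The image of $\pi_k$ is generated by the entries of $\eps$, so it contains all homogeneous elements of degree at least $2$. Hence the Hilbert function of $Z_k=\ker\pi_k$ depends only on $d$. Along a diagonal subsequence, $Z_k$ converges in each degree, in the Grassmannian. The limit is a graded submodule $Z\subset F$ with the same Hilbert function.

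\emph{Step 2: the direction and the degree.} Each associated prime of $F/Z$ other than $(\xi_1,\dots,\xi_d)$ contains only a proper subspace of the linear forms. So we can rotate in such a way that $e_d\in\Gamma_0$ and $\xi_d$ lies in none of these primes. Then $(Z:\xi_d)/Z$ has finite length.

Order the monomials of $F$ by degree and then reverse lexicographically. Thus, in equal degree, $\xi^\alpha f_i>\xi^\beta f_j$ if the last nonzero entry of $\alpha-\beta$ is negative, or if $\alpha=\beta$ and $i<j$. Let $I$ be the initial module of $Z$. It has the same Hilbert function as $Z$. For this order, $I:\xi_d$ is the initial module of $Z:\xi_d$ \cite[Proposition 15.12]{Ei}. So $(I:\xi_d)/I$ also has finite length.

Only finitely many monomial submodules have a given Hilbert function (compare \cite{Ma}). Otherwise a diagonal argument gives a monomial submodule $I_\infty$ with this Hilbert function that agrees, up to any given degree, with infinitely many of them. Those that contain the generators of $I_\infty$ equal $I_\infty$, a contradiction.

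Hence there is $m=m_d\ge2$, depending only on $d$, such that $I:\xi_d$ and $I$ agree in degrees at least $m-1$. Call a monomial \emph{standard} if it is not in $I$. We have shown that
\begin{equation}\label{std}
\mu\text{ standard},\quad\deg\mu\ge m-1\qquad\Longrightarrow\qquad\xi_d\mu\text{ standard}.
\end{equation}

\emph{Step 3: uniform division.} Let $\gamma_i$ be a finite homogeneous Gr\"obner basis of $Z$, with leading terms the monomials $\mu_i$. There is a norm
\[
\Big\|\sum c_{\alpha,i}\xi^\alpha f_i\Big\|=\sum|c_{\alpha,i}|\,\omega^\alpha b_i,\qquad\omega_d=1,
\]
with positive weights, for which $\|\gamma_i-\mu_i\|<\frac12\|\mu_i\|$ for all $i$. It suffices to take $\omega_l=\Theta^{M^d-M^l}$ and $b_i=\Theta^{-i}$, with $M$ large and then $\Theta$ large. Choose homogeneous $\gamma_{k,i}\in Z_k$ converging to $\gamma_i$. For large $k$ we have $\|\gamma_{k,i}-\mu_i\|\le\frac12\|\mu_i\|$.

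Write each nonstandard monomial in one way as $\xi^\alpha\mu_i$, and let $T_k$ send it to $\xi^\alpha(\mu_i-\gamma_{k,i})$. Let $T_k$ vanish on standard monomials, and let $\Pi$ be the coordinate projection onto their span. Then $T_k$ preserves degrees, $\|T_k\|\le\frac12$, and $h\equiv\Pi h+T_kh$ modulo $Z_k$.

So $\rem_k=\Pi(1-T_k)^{-1}$ has norm at most $2$, and $h-\rem_kh\in Z_k$. Since $Z_k$ and $I$ have the same Hilbert function, $\rem_k$ is the projection onto the span of the standard monomials along $Z_k$. By \eqref{std}, it commutes with multiplication by $\xi_d$ in degrees at least $m-1$.

\emph{Step 4: the fields.} Define a linear form $\Lambda_k$ on the span of the standard monomials of degree at least $m-1$ by
\[
\Lambda_k(\xi_d^j\mu)=(-1)^j(\pi_k\mu)P_k\qquad(\mu\text{ standard},\ \deg\mu=m-1,\ j\ge0),
\]
and by $0$ on the other monomials. Here $(\pi_k\mu)P_k$ is a number of the form $q_{k,i}(\partial^\beta\eps(P_k))$, so it is bounded. Thus $|\Lambda_kh|\le C\|h\|$ and $\Lambda_k(\xi_dh)=-\Lambda_kh$.

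For $g\in\mathcal R^d$, write $\xi_d^mg=\pi_kh$ with $h$ in degrees at least $m-1$, and put $L_kg=(-1)^m\Lambda_k(\rem_kh)$. This is well defined. It satisfies
\[
L_k(\xi_dg)=-L_kg,\qquad|L_k\pi_kh|\le C\|h\|\quad(h\in F),
\]
and $L_kg=gP_k$ when $g$ is homogeneous of degree $m$.

Because $N_k\ge|\cdot|$, each entry of $\eps$ is a combination of the $\pi_kf_i$ with bounded coefficients. So $\xi_d^2e_l=\pi_kh$ with $\|h\|\le C$, and therefore $|L_k(\xi^\alpha e_l)|\le C\omega^\alpha$. Let $U_k$ be the entire field with $\partial^\alpha U_{k,l}(0)=L_k(\xi^\alpha e_l)$. For every $g\in\mathcal R^d$,
\[
(gU_k)(x)=e^{-x_d}\sum_{\alpha_d=0}L_k(\xi^\alpha g)\frac{x^\alpha}{\alpha!}.
\]
Taking $g=e_l$ and $g=\pi_kf_i$ gives the stated bound. The bounds on the Taylor coefficients give a subsequence converging locally uniformly to an entire field. Its Taylor term of degree $m$ is $\lim P_k\neq0$.
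\end{proof}

\subsection{Proof of necessity in Theorem \ref{main}}
Assume \eqref{Q}. Suppose that \eqref{C} fails on $\Gamma_0$ and that $\lambda_{m_d}(r_k)$ is bounded for some $r_k\to0$. Apply Proposition \ref{alg} to $N_k(A)=|A|+r_k^{-1}[A]_{r_k}$ and to minimizers $P_k$ in the definition of $\lambda_{m_d}(r_k)$. Choose $\vartheta$ so small that Lemma \ref{test} applies and $C_0\vartheta\le\frac12$.

Condition \eqref{Q} gives $[A]_r^p\le2^dc_0[A]_{r/2}^p$ for $r\le1$. Hence there is $\gamma>0$ such that, for $X\in\Gamma$ with $r_kX_d<\frac12$,
\[
|U_k(X)|+r_k^{-1}[\eps(U_k)(X)]_{r_kX_d}\le C(1+X_d)^\gamma e^{-X_d/2}.
\]
The bound on $|U_k|$ holds on all of $\Gamma$. By Lemma \ref{test}, $u_k=r_k^{-d/p}U_k(\cdot/r_k)$ is bounded in $\Sp(\Omega_\vartheta)$. It tends to zero pointwise. Its $L^p$ norm is bounded below, because a nonzero entire field cannot vanish on $\Gamma\cap B_1$. So the embedding is not compact.\qed

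\section{Two counterexamples}\label{s5}
\subsection{Proof of Theorem \ref{counter}(i)}
The idea is to multiply a slowly varying field by a sum of many oscillations. For $p>2$, interactions on dyadic lattices barely see such a sum.

Let $\Omega=\Omega_{1/8}$. We build $\rho=\sum_n\rho_n$ together with complex valued test fields $u_n$. At first each $\rho_n$ is a finite sum of point masses in $\{|z'|\ge|z_d|\}$. Constants below do not depend on $n$.

\emph{Parameters.} At stage $n$, choose an integer $M$ with $nM^{1-p/2}\le1$. Then choose $s=4^{-a}$, with $a\ge1$ an integer, such that $n(Ms)^{p/2}\le1$. Next choose a small dyadic $r=r_n$, and finally a large dyadic $q$. Put
\[
\ell=\ell_n=s^3r,\qquad\theta=s^{9/2},\qquad\omega_l=q^l/\ell,\qquad\ell'=\ell+\theta\sum_{l=1}^M\omega_l^{-1},\qquad F(x_1)=M^{-1/2}\sum_{l=1}^Me^{2\pi i\omega_lx_1}.
\]
The function $F$ has period $\ell$. Once $\theta q$ is an integer, $\omega_l\ell'=\theta+O(1/q)$ modulo $1$. So, as $q\to\infty$,
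\begin{equation}\label{twist}
\ell'\to\ell,\qquad\|F(\cdot+\ell')-e^{2\pi i\theta}F\|_\infty\to0 .
\end{equation}

\emph{The fields.} Fix a real nonzero $\psi\in C_c^\infty(\frac14,\frac12)$, and put $\phi=is^{1/2}\psi'/(2\pi)$. Let
\[
U(X)=\phi(X_d)e_1+\big(\psi(X_d)-X_1\phi'(X_d)\big)e_d,\qquad u_n(x)=r^{-d/p}F(x_1)U(x/r).
\]
We have $|U|\ge|\psi(X_d)|$. By the Riemann--Lebesgue lemma, $\int_\Gamma|F(rX_1)U|^2\to\int_\Gamma|U|^2$ as $q\to\infty$. H\"older's inequality then gives $\|u_n\|_{L^p(\Omega)}\ge c>0$ for large $q$.

\emph{The kernel.} The measure $\rho_n$ consists of:
\begin{enumerate}
\item[(a)] masses $nr^ps^{-2p}$ at $\ell e_j$ $(j<d)$, at $\ell(e_j+e_k)$ $(j<k<d)$ and at $\ell'(e_1\pm se_d)$;
\item[(b)] masses $nr^ps^{-p}$ at $\ell(e_j+se_d)$ $(1<j<d)$;
\item[(c)] for each dyadic $t\in[r_{n+1},\ell]$, masses $nt^p$ at $te_j$ $(j<d)$ and at $t(e_j\pm e_k)$ $(j<k\le d)$.
\end{enumerate}
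Its total mass is at most $Cns^{-2p}r^p$. We take $r_n\le\ell_{n-1}$ so small that this bound is at most $2^{-n}/(1+\max_{k<n}\|\nabla u_k\|_{L^\infty(\Omega)}^p)$.

Suppose that $|A\hz\cdot\hz|\le s^2$ at the points (a) and $|A\hz\cdot\hz|\le s$ at the points (b). Then $|A_{jk}|\le Cs^2$ for $j,k<d$. The points $\ell'(e_1\pm se_d)$ next give $|A_{1d}|+|A_{dd}|\le C$, and the points (b) give $|A_{jd}|\le C$. So (a) and (b) together contribute at least $cnr^p|A|^p$ to $[A]_R^p$ when $R\ge4\ell$. The masses (c) at level $t$ contribute at least $cnt^p|A|^p$ when $R\ge4t$. Hence
\begin{equation}\label{low}
R^{-p}[A]_R^p\ge cn|A|^p\qquad(4r_{n+1}\le R\le4r_n),
\end{equation}
which is \eqref{strong}.

\emph{The energy.} A mass $w$ at $z$ contributes $w|z|^{-p}\int_{\Omega\cap(\Omega-z)}|\Delta_zu_n\cdot\hz|^p$ to $E(u_n;\Omega)$. For the masses of $\rho_n$, the integrand is supported in a set of measure at most $Cr^d$.

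At $z=\ell e_j$ and $z=\ell(e_j+e_k)$ in (a), the integrand vanishes. For $v=e_1\pm se_d$, direct computation gives
\[
(\partial_v+2\pi is^{3/2})(U\cdot v)=-s^2X_1\phi''\pm2\pi is^{5/2}U_d=O(s^{5/2}).
\]
Since $\theta=s^{3/2}s^3$, Taylor's formula gives
\[
e^{2\pi i\theta}U(X+s^3v)\cdot v-U(X)\cdot v=O(s^{11/2}).
\]
By \eqref{twist}, for large $q$ the masses (a) contribute at most $Cns^{-5p}(M^{1/2}s^{11/2})^p\le C$. The masses (b) contribute at most $Cns^{-4p}(M^{1/2}s^5)^p\le C$.

For (c), note that $\omega_lt$ is an integer if $\omega_lt\ge1$. So $|F(\cdot+t)-F|\le CM^{-1/2}y_t$, where $y_t=\sum_{\omega_lt<1}\omega_lt$. We have $y_t\le1$ and $\sum_ty_t\le M$. Thus (c) contributes at most
\[
Cn\sum_t\big(M^{-p/2}y_t^p+M^{p/2}(t/r)^p\big)\le Cn\big(M^{1-p/2}+M^{p/2}s^{3p}\big)\le C .
\]

The field $u_n$ vanishes for $x_d\ge r/2$, and the earlier measures $\rho_k$ live in $\{|z|\ge r\}$. By \eqref{geom} they contribute nothing. The later measures contribute at most $C$, by the choice of their total masses.

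Finally, spread each point mass of $\rho_n$ uniformly over a tiny ball, and take the even part. By continuity, all the bounds above and \eqref{low} persist up to a factor $2$. Now normalize in $L^p$ the larger of the real and imaginary parts of $u_n$. This gives a bounded sequence in $\Sp(\Omega)$ of unit $L^p$ norm whose supports shrink to the vertex.\qed

\subsection{Proof of Theorem \ref{counter}(ii)}
Here \eqref{P} fails only at sparse scales. At those scales, unique continuation prevents concentration.

Write points as $(x_1,y,w)\in\R\times\R^2\times\R^{d-3}$. Fix finitely many $(y_i,w_i)$, with $|y_i|=1$, such that every polynomial of degree at most $2$ vanishing at all of them is a multiple of $|y|^2-1$. Put
\[
\delta_n=1/n,\qquad v_{n,i}=(1,\delta_ny_i,w_i),\qquad r_2=1,\qquad\ell_n=\delta_n^3r_n,\qquad r_{n+1}=\delta_{n+1}^4\ell_n .
\]
Let $g_a$ be the uniform probability density on $\{|z_2|<|z_1|,\ a<|z|<4a\}$. Let $\pi_n$ be the average of the uniform probability densities on the balls of radius $\delta_n^3\ell_n$ about the points $\pm\ell_nv_{n,i}$. Define
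\[
\rho=\sum_{n\ge3}\big(r_n^pg_{\ell_n}+\delta_n^{-3p}r_n^p\pi_n+n\ell_{n-1}^pg_{r_n}\big).
\]
The $n$th term has mass at most $r_{n-1}^p$. The kernel vanishes on $\{|z_2|>|z_1|\}$, so \eqref{C} fails.

\emph{Failure of \eqref{P}.} Given $m$, let $V(y)$ be a holomorphic monomial of degree $m$, viewed as a planar field. Put $P=(-\frac12\delta_n^2x_1\operatorname{div}V,\,V,\,0)\in\mathcal H_m$. Since $\eps(V)=\frac12(\operatorname{div}V)\mathrm{Id}$, the coefficients of $\eps(P)\hz\cdot\hz$ are $O(\delta_n^3)$ on the support of $\pi_n$. The rest of $\rho$ has mass at most $Cr_n^p$ in $B_{r_n}$. Hence $\lambda_m(r_n)$ is bounded.

\emph{Differences.} Suppose that $\rho\ge Mg_a$. Proposition \ref{trans}(ii), with $m=2$ and $\rho'=Mg_a\chi_{\{|z|>2a\}}$, gives
\begin{equation}\label{shell}
cMs^{-p}\|\Delta_h^2u\|_{L^p(U)}^p\le E(u;U+B_{Ks})\qquad(|h|\le s,\quad4a\le s\le1).
\end{equation}

\emph{Propagation of smallness.} Fix $\sigma,H,\eta>0$ and a unit vector $e$, and let $T=[0,H]e+B_{2\sigma}$. We claim that there is $C$ such that, for all large $n$ and all $x$ and $u$,
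\begin{equation}\label{tube}
\int_{B_{\sigma r_n}(x)}|u|^p\le\eta\Big(\int_{x+r_nT}|u|^p+E(u;x+r_nT)\Big)+C\int_{B_{\sigma r_n}(x+Hr_ne)}|u|^p .
\end{equation}
Suppose not, and rescale by $r_n$. Along a subsequence we obtain fields $U_n$ on $T$, with bounded $L^p$ norms and bounded rescaled energies, such that
\[
\|U_n\|_{L^p(B_\sigma)}=1,\qquad\|U_n\|_{L^p(B_\sigma(He))}\to0 .
\]
Apply \eqref{shell} to $r_n^pg_{\ell_n}$. For $T'\Subset T$, small $s$ and large $n$, it gives $\|\Delta_h^2U_n\|_{L^p(T')}\le Cs$ for $|h|\le s$. Averaging in $h$ against a mollifier shows that $U_n$ is within $Cs$ of a convolution of $U_n$ with a fixed smooth kernel. So a subsequence converges in $L^p_{loc}(T)$ to a field $U$. This field is nonzero and vanishes on $B_\sigma(He)$.

For $\varphi\in C_c^\infty(T)$, consider the bounded matrices $A_n=\langle\eps(U_n),\varphi\rangle$. The energy of $\pi_n$ is bounded. So for each $i$ there is a point $z$, within $\delta_n^6$ of $\delta_n^3v_{n,i}$, with
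\[
|z|^{-1}\|\Delta_z(U_n\cdot\hz)\|_{L^p(\operatorname{supp}\varphi)}\le C\delta_n^3 .
\]
Moving the difference onto $\varphi$ gives $A_nv_{n,i}\cdot v_{n,i}=O(\delta_n^3)$. By the choice of $(y_i,w_i)$, the polynomial $A_n(1,\delta_ny,w)\cdot(1,\delta_ny,w)$ differs from a multiple of $|y|^2-1$ by $O(\delta_n^3)$. Comparing coefficients, we find that $A_n$ is within $O(\delta_n)$ of a multiple of $J=\operatorname{diag}(0,1,1,0,\dots,0)$.

Thus $\eps(U)$ takes values in $\R J$. No symmetrized product of two nonzero real vectors lies in $\R J$, so this system with constant coefficients is elliptic. Hence $U$ is real analytic. This is a contradiction, and \eqref{tube} follows.

\emph{Proof of \eqref{CE}.} The terms $r_n^pg_{\ell_n}$ give \eqref{dir} on every ball. By Lemma \ref{avg}, it remains to show that a bounded subset of $\Sp(\Omega)$ has uniformly small mass in $S(0,t_0)$ as $t_0\to0$. Fix a large $A$, and sort the dyadic layers $S(t,2t)$ according to $s=c_1t$.

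\begin{enumerate}
\item If $4r_n\le s\le4\ell_{n-1}$, then \eqref{shell} gives the hypothesis of Lemma \ref{layer} with $\Lambda=cn$. The total mass of these layers with $t\le t_0$ therefore tends uniformly to $0$ as $t_0\to0$. The same holds with $Q'$ in place of $Q$, if the chart is chosen slightly larger.

\item If $4\ell_n\le s\le r_n/A$, the hypothesis holds with $\Lambda=cA^p$. For small $t_0$, the total mass of these layers is at most $C_NA^{-p}+C/N$.

\item The remaining layers lie in the sets $\Sigma_n=S(r_n/(c_1A),8r_n/c_1)$. Take $e=e_d$, $H=16/c_1$ and $\sigma=1/(4(1+L)c_1A)$. Cover $\Sigma_n$ by balls of radius $\sigma r_n$ whose centers lie in $\Sigma_n$ and are $\sigma r_n$-separated.

For large $n$ the corresponding tubes lie in $\Omega$, and their overlap, over all such $n$, is at most a constant $C_A$. The balls at their upper ends lie in $S'(15r_n/c_1,25r_n/c_1)$, which is covered by layers of the first kind. By \eqref{tube}, the layers of the third kind have total mass at most $C_A\eta+o(1)$ as $t_0\to0$.
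\end{enumerate}
Choosing $N$, $A$, $\eta$ and $t_0$ in this order completes the proof.\qed

\section{Discussions}\label{s6}
We have characterized compactness on Lipschitz domains for three classes of kernels: radial kernels, kernels that are almost monotone along rays, and arbitrary planar kernels when $p\le2$. Theorem \ref{counter} shows that the same dichotomy does not extend to all kernels when $p>2$, or when $d\ge3$ and $p>1$.

In those ranges we do not have an exact criterion for nonradial kernels that violate \eqref{Q}; Theorem \ref{general} gives separate necessary and sufficient conditions. We have also not decided whether \eqref{Q} can be dropped when $d\ge3$ and $p=1$. Finally, our proof does not give an explicit value of $m_d$ for $d\ge3$.

\begin{thebibliography}{99}
\bibitem{BB} K. Bessas and G. C. Brusca, \emph{A note on non-local Sobolev spaces and non-local perimeters}, arXiv:2504.06236.
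\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.
\bibitem{CP} E. Correa and A. de Pablo, \emph{Nonlocal operators of order near zero}, arXiv:1710.03939.
\bibitem{DMT} Q. Du, T. Mengesha and X. Tian, \emph{$L^p$ compactness criteria with an application to variational convergence of some nonlocal energy functionals}, arXiv:1801.08000.
\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
\bibitem{Fo} G. F. Foghem Gounoue, \emph{$L^2$-theory for nonlocal operators on domains}, arXiv:2408.05389.
\bibitem{GM} D. M. Gerontogiannis and B. Mesland, \emph{The logarithmic Dirichlet Laplacian on Ahlfors regular spaces}, arXiv:2309.16636.
\bibitem{HM} D. Harutyunyan and H. Mikayelyan, \emph{Nonlocal rigidity estimates in uniform domains}, arXiv:2611.08888.
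\bibitem{JW} S. Jarohs and T. Weth, \emph{Local compactness and nonvanishing for weakly singular nonlocal quadratic forms}, arXiv:1811.12850.
\bibitem{Ma} D. Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. 129 (2001), 1609--1615.
\bibitem{Po} A. C. Ponce, \emph{An estimate in the spirit of Poincar\'e's inequality}, J. Eur. Math. Soc. 6 (2004), 1--15.
\bibitem{Sc} J. M. Scott, \emph{Nonlocal geometric rigidity inequalities and the justification of linearized peridynamics}, arXiv:2610.28268.
\bibitem{Si} S. A. Silling, \emph{Reformulation of elasticity theory for discontinuities and long-range forces}, J. Mech. Phys. Solids 48 (2000), 175--209.
\bibitem{Sm} K. T. Smith, \emph{Formulas to represent functions by their derivatives}, Math. Ann. 188 (1970), 53--77.
\bibitem{TW} R. Y. Temgoua and T. Weth, \emph{The eigenvalue problem for the regional fractional Laplacian in the small order limit}, arXiv:2112.08856.
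\end{thebibliography}
\end{document}
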